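\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{propos}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Si}{\mathfrak S}
\newcommand{\K}{\mathsf K}
\newcommand{\cc}{\mathbf c}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}
\title{\bf\normalsize Integral cell structures for Hecke algebras and for the algebras of braids and ties of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Espinoza and Ryom-Hansen proved that the algebra of braids and ties is cellular over $\Z[q,q^{-1}]$. We decide the same question for Marin's algebra $\E_W$, where $W$ is any finite Coxeter group. It is cellular, with generic parameters and no prime inverted, if and only if $W$ has no component of type $E_7$, $E_8$, $H_3$ or $H_4$. We also prove that the Iwahori--Hecke algebra of every Weyl group is cellular over the integers, which removes the hypothesis on bad primes from Geck's theorem. As a consequence, the Yokonuma--Hecke algebra of every root datum with connected centre is cellular.
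\end{abstract}

\noindent MSC2020: 20C08, 20F55.

\section{Introduction}

This paper is about the cellularity, in the sense of Graham and Lehrer \cite{GL}, of the algebra of braids and ties and of the Yokonuma--Hecke algebra outside type $A$.

The algebra of braids and ties $\E_n$ is due to Aicardi and Juyumaya \cite{AJ}. Espinoza and Ryom-Hansen \cite{ERH} found a cellular basis for it over $\Z[q,q^{-1}]$ and decomposed it into matrix algebras over wreath products. They also found a cellular basis for the Yokonuma--Hecke algebra of $GL_n$. Marin \cite{M1} then attached an algebra $\E_W$ to every Coxeter group $W$, with $\E_{\Si_n}=\E_n$. The matrix decomposition has been extended to finite $W$, see \cite{M2,GHM}. To our knowledge the cellularity theorem has not.

One obstacle is that the Iwahori--Hecke algebra $\HH(W)$ is a direct factor of $\E_W$. Geck \cite{Ge2} proved that $\HH(W)$ is cellular for every Weyl group, provided that the bad primes are invertible. Integral cellular bases are classical in types $A$ and $B$ \cite{DJM,GL}, but we know of none for $D_n$ $(n\ge4)$, $F_4$, $E_6$, $E_7$ or $E_8$. The later work related to type $D$ in \cite{HMR} and \cite{HL} also excludes characteristic $2$.

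Our main result, Theorem \ref{main}, says that \emph{$\E_W$ is cellular over its ring of definition if and only if no component of $W$ has type $E_7$, $E_8$, $H_3$ or $H_4$}. For a Weyl group this ring is the ring of Laurent polynomials over $\Z$ in the parameters, so the cell structure survives every specialization. The negative half is short and rests on an observation of Marin \cite{M1} about normalizers. For the positive half we remove the above obstacle. We prove in Theorem \ref{hecke} that \emph{the generic Hecke algebra of every Weyl group, including $E_7$ and $E_8$, is cellular with no prime inverted}. This also extends the theorem of \cite{ERH} on the Yokonuma--Hecke algebra from $GL_n$ to all root data with connected centre (Corollary \ref{yok}).

After the preliminaries of section 2, the paper has three parts. Section 3 treats type $D$. As in \cite{Ge2}, we work in Lusztig's asymptotic ring $J$. Over $\Z$ this ring is not a product of matrix rings, and so we have to find a cell chain inside it. We extract central involutions from the Jucys--Murphy elements, and with them each two-sided cell behaves like a deformation of Khovanov's arc algebra. The final count is the one used by Brundan and Stroppel \cite{BS} for that algebra. The result is $\Z/2$-graded, which is what the normalizers in $W(D_n)$ require.

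Section 4 treats the exceptional types one prime at a time. It uses Geck's results on $F_4$ \cite{Ge1,Ge3} and the description of $J$ conjectured by Lusztig and proved in \cite{BFO}. The reduction of $J$ modulo primes was studied earlier by Gyoja \cite{Gy}. One $2$-block in type $E_8$ needs a separate argument, a computation of discriminants which can be checked by hand.

Section 5 returns to $\E_W$. We point out two limitations. Our bases come from Kazhdan--Lusztig theory and are less explicit than the tableau bases of \cite{ERH}. Also, we do not treat the Hecke algebras of types $H_3$ and $H_4$ at bad primes, which are not needed for Theorem \ref{main}.

\section{Notation and basic concepts}

Let $(W,S)$ be a finite Coxeter system with Coxeter matrix $(m_{st})$ and root system $\Phi$. Let $\mathcal O\subset\mathbb R$ be the ring generated by the numbers $2\cos(2\pi/m_{st})$, so that $\mathcal O=\Z$ for a Weyl group. Take one indeterminate $q_t$ for each conjugacy class of reflections $t$, and put $R=\mathcal O[q_t^{\pm1}]$. The Hecke algebra $\HH(W)$ has the $R$-basis $\{T_w\}$, with $(T_s-q_s)(T_s+q_s^{-1})=0$, and the anti-involution $T_w^*=T_{w^{-1}}$.

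\begin{defi}
The $R$-algebra $\E_W$ is generated by elements $g_s$ $(s\in S)$ satisfying the braid relations and by commuting idempotents $e_t$, one for each reflection $t$, subject to
\[
e_te_{t'}=e_te_{tt't},\qquad g_se_t=e_{sts}g_s,\qquad g_s^2=1+(q_s-q_s^{-1})e_sg_s .
\]
Its anti-involution $*$ fixes the generators.
\end{defi}

The elements $g_s+(q_s-1)e_sg_s$ give Marin's presentation, with parameters $q_s^2$. A product of $e_t$'s depends only on the reflection subgroup $U$ generated by the $t$'s, and is denoted $e_U$. The elements $e_Ug_w$ form a basis of $\E_W$ \cite{M1}.

Recall that an algebra with anti-involution is \emph{cellular} if it has a basis $\{c^\lambda_{ij}\}$, with $\lambda$ in a poset and $i,j$ in a set depending on $\lambda$, such that $(c^\lambda_{ij})^*=c^\lambda_{ji}$ and $ac^\lambda_{ij}\equiv\sum_kr_a(k,i)c^\lambda_{kj}$ modulo terms with larger $\lambda$.

\subsection{Layers}

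We need a graded form of the iterated inflations of K\"onig and Xi \cite{KX}. In this subsection the ground ring is a domain $\Bbbk$ of characteristic zero. Algebras are free of finite rank, are $\Z/2$-graded (trivially, unless we say otherwise), and carry an anti-involution $*$ preserving degrees. Tensor products involve no signs. Put $\K=\Bbbk[z]/(z^2-1)$, with $z=z^*$ odd.

\begin{defi}
Let $\Delta$ be a graded $(A,B)$-bimodule with a finite homogeneous basis over $B$, and let $\Delta^*$ be the $(B,A)$-bimodule obtained by twisting both actions by $*$. The $A$-bimodule $\Delta\otimes_B\Delta^*$, with the involution $x\otimes y^*\mapsto y\otimes x^*$, is called a \emph{$B$-layer}. We say that $A$ is \emph{built from} a class $\mathcal B$ of algebras if it has a finite chain of graded $*$-stable ideals whose quotients, as graded bimodules with involution, are $B$-layers with $B\in\mathcal B$. We call $A$ \emph{parity cellular} if it is built from $\Bbbk$ and $\K$.
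\end{defi}

These notions are preserved by extension of scalars.

\begin{lem}\label{formal}
\begin{enumerate}
\item[(1)] If $A$ is built from algebras that are built from $\mathcal B$, then $A$ is built from $\mathcal B$.
\item[(2)] A trivially graded algebra is cellular if and only if it is built from $\Bbbk$.
\item[(3)] A tensor product of parity cellular algebras is parity cellular.
\item[(4)] If $A$ is parity cellular, then $A$ and its even part $A_0$ are cellular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply the exact functor $\Delta\otimes_B-\otimes_B\Delta^*$ to the chain of $B$. It takes the layer of $\Delta'$ to the layer of $\Delta\otimes_B\Delta'$.

(2) A cellular basis gives a chain once the poset is refined to a total order. Conversely, we lift the bases $x_i\otimes x_j^*$ of the layers, starting from the smallest ideal. For $i<j$ take any lift $c_{ij}$ and put $c_{ji}=c_{ij}^*$. If $c$ lifts $x_i\otimes x_i^*$, then $y=c^*-c$ lies in the previous ideal and $y^*=-y$. That ideal has a basis permuted by $*$, and $2$ is not a zero divisor, so $y=w-w^*$ for some $w$ in it. Then $c_{ii}=c+w$ is fixed by $*$.

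(3) The tensor product of a $B$-layer and a $B'$-layer is a $B\otimes B'$-layer. Moreover $\K\otimes\K\cong\K\otimes\Bbbk\Si_2$, where $\Si_2$ is generated by the even element $z\otimes z$, and $\Bbbk\Si_2$ is cellular. Now use (1).

(4) Without its grading, $\K$ is $\Bbbk\Si_2$, so $A$ is cellular by (1) and (2). The even part of a $\Bbbk$-layer is $(\Delta_0\otimes\Delta_0^*)\oplus(\Delta_1\otimes\Delta_1^*)$. For a $\K$-layer we have $\Delta=\Delta_0\otimes\K$, so its even part is $\Delta_0\otimes\Delta_0^*$. Hence $A_0$ is built from $\Bbbk$.
\end{proof}

Let $\Omega$ be a finite group, graded by a homomorphism to $\Z/2$. Its actions on algebras are always assumed to preserve degrees and to commute with $*$. We extend $*$ to $A\rtimes\Omega$ by $\omega^*=\omega^{-1}$.

\begin{lem}\label{skew}
Suppose that $A$ has a chain of $\Omega$-stable graded $*$-stable ideals in which each quotient has the form $\bigoplus_{\omega\in\Omega/\Omega'}\omega(M)$, for a layer $M=\Delta\otimes_B\Delta^*$ with stabilizer $\Omega'$. Suppose that the action of $\Omega'$ on $M$ is induced by degree preserving actions on $B$ and $\Delta$ with $\gamma(axb)=\gamma(a)\gamma(x)\gamma(b)$. Then $A\rtimes\Omega$ is built from the algebras $B\rtimes\Omega'$.
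\end{lem}

\begin{proof}
The induced $A\rtimes\Omega$-module $\widetilde\Delta=\Bbbk\Omega\otimes\Delta$ has a commuting right action of $B\rtimes\Omega'$, given by $(\omega\otimes x)b=\omega\otimes xb$ and $(\omega\otimes x)\gamma=\omega\gamma\otimes\gamma^{-1}(x)$. Coset representatives tensored with a $B$-basis of $\Delta$ form a basis for this action. The rule
\[
(\omega\otimes x)\otimes(\omega'\otimes y)^*\longmapsto\omega\,(x\otimes y^*)\,\omega'^{-1}
\]
maps the layer of $\widetilde\Delta$ onto the corresponding subquotient of $A\rtimes\Omega$. It respects the actions, the degrees and the involutions. Both sides are free of the same rank, so it is an isomorphism.
\end{proof}

\subsection{The asymptotic ring}

In this subsection $W$ is either simply laced, in which case the parameters of different components may be identified, or of type $F_4$ with two parameters. We order the monomials of $R$ lexicographically. Lusztig's properties P1--P15 then hold, by \cite[Ch.~15]{L3} and \cite[Theorem 5.3]{Ge3}. We use the following consequences, see \cite[Ch.~18, 20, 21]{L3}.

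\begin{enumerate}
\item[(J1)] The ring $J$ has a $\Z$-basis $\{t_w\}$, the anti-involution $t_w^*=t_{w^{-1}}$, and a trace $\tau$ with $\tau(t_xt_y^*)=\delta_{xy}$. It is the product of the rings $J_\cc$ spanned by the two-sided cells $\cc$. The algebra $\Q J$ is split semisimple, and $\tau=\sum_\chi\chi/f_\chi$ with positive integers $f_\chi$.
\item[(J2)] Each left cell $\Gamma$ has an idempotent $1_\Gamma=1_\Gamma^*$, which is a basis element up to sign. These idempotents are orthogonal with sum $1$, and $J1_\Gamma$ is spanned by $\{t_w\mid w\in\Gamma\}$. In the simply laced case the signs are $+$ and the structure constants of $J$ are nonnegative.
\item[(J3)] Filter $\HH=\HH(W)$ by the $\mathbf a$-function, and identify the associated graded bimodule with $R\otimes J$ by sending the Kazhdan--Lusztig element $c_w$ to $t_w$. Then the left action of $\HH$ commutes with right multiplication by $J$.
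\end{enumerate}

By (J3), an element $h$ acts on the left as multiplication by $\phi(h)=h\cdot1_J$, and $\phi:\HH\to R\otimes J$ is a homomorphism. It is Lusztig's homomorphism, up to a sign twist, and it makes $R\otimes J1_\Gamma$ the left cell module. If the column of $t_z$ in the matrix of $\phi$ is divided by the monomial of exponent $\mathbf a(z)$, the result is the identity matrix plus monomials smaller than $1$. Hence $\phi$ is an isomorphism over the local ring $R_{(p)}$ for every prime number $p$, and so also over the fraction field.

The next lemma is the mechanism of \cite{Ge2}. Let $\Omega$ act on $(W,S)$ preserving the parameters.

\begin{lem}\label{transfer}
Suppose that, for each $\Omega$-orbit $\mathfrak o$ of two-sided cells, the ring $\bigl(\bigoplus_{\cc\in\mathfrak o}J_\cc\bigr)\rtimes\Omega$ is built from $\mathcal B$. Then $\HH\rtimes\Omega$ is built from the algebras $R\otimes B$, $B\in\mathcal B$.
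\end{lem}

\begin{proof}
The identification in (J3) commutes with $\Omega$ and with $*$. Extend it, and $\phi$, to the semidirect products. Then $h$ acts on the left by $\phi(h)$, and therefore on the right by $\phi(h^*)^*$. So the given ideals, tensored with $R$, refine the filtration by the $\mathbf a$-function. The layer of $\Delta$ becomes the layer of $R\otimes\Delta$, pulled back along $\phi$.
\end{proof}

\begin{lem}\label{typeA}
Let $W$ be simply laced, and suppose that $J_\cc$ has a single irreducible character $\chi$, with $f_\chi=1$. Then the ring attached in Lemma \ref{transfer} to the orbit of $\cc$ is built from $\Z\Omega_\cc$, where $\Omega_\cc$ is the stabilizer. In particular, if $W$ is a product of symmetric groups, then $\HH\rtimes\Omega$ is built from the group algebras of the stabilizers in $\Omega$ of the irreducible characters of $W$.
\end{lem}

\begin{proof}
We have $\chi(1_\Gamma)=\tau(1_\Gamma)=1$ for $\Gamma\subseteq\cc$. So each $1_\Gamma J_\cc1_{\Gamma'}$ contains exactly one basis element $t$, and $\tau(tt^*)=1$ gives $tt^*=1_\Gamma$. By positivity these elements are matrix units. Thus $J_\cc=\Delta\otimes\Delta^*$, where $\Delta$ has the left cells as a basis. The group $\Omega_\cc$ permutes this basis, and Lemma \ref{skew} applies. For a product of symmetric groups every two-sided cell is of this kind.
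\end{proof}

Our chains in $J$ all arise as follows. Let $A$ be an order, over $\Z$ or $\Z_p$, in a split semisimple algebra with irreducible representations $\rho_\chi$ on spaces $V_\chi$. Given a total ordering of the characters, put
\begin{equation}\label{M}
M_\chi=\{\rho_\chi(a)\mid a\in A,\ \rho_{\chi'}(a)=0\text{ for all }\chi'<\chi\}\subset\End(V_\chi).
\end{equation}
These lattices are the quotients of a chain of ideals of $A$. For $A=J_\cc$, each $V_\chi$ has a positive definite form for which $*$ is the adjoint, by (J1). So the ideals are $*$-stable, and $*$ acts on $\End(V_\chi)=V_\chi\otimes V_\chi$ by exchanging the factors.

\section{Cell structure for the Hecke algebra of type $D$}

Let $W=W(D_n)$ with $n\ge2$ and one parameter $q$, and write $W(B_n)=W\rtimes\langle\sigma\rangle$, where $\sigma$ is the simple reflection that changes a sign. We declare $\sigma$ to be odd and put
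\[
\widetilde\HH_n=\HH(W)\rtimes\langle\sigma\rangle,\qquad\widetilde J=J\rtimes\langle\sigma\rangle,\qquad\widetilde\HH_1=\K .
\]
Thus $\widetilde\HH_n$ is the Hecke algebra of type $B_n$ in which $\sigma$ has parameter $1$. We extend $\tau$ by zero to the odd part of $\widetilde J$. The basis $\{t_w,t_w\sigma\}$ is orthonormal for $\tau(xy^*)$ and has nonnegative structure constants.

Through $\phi$, the irreducible representations of $\Q\widetilde J$ are indexed by the bipartitions $(\lambda,\mu)$ of $n$. Put $\beta(\lambda)=\{\lambda_i+n-i\mid1\le i\le n\}$, and let $z_1<\dots<z_{2m}$ be the symmetric difference of $\beta(\lambda)$ and $\beta(\mu)$. Put $\epsilon_i=1$ if $z_i\in\beta(\lambda)$ and $\epsilon_i=-1$ otherwise. Fix the $z_i$ and the set $\beta(\lambda)\cap\beta(\mu)$. The representations $V_\epsilon$ with these data are indexed by all sign sequences $\epsilon$ with sum zero.

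For a crossingless perfect matching $a$ of $\{1,\dots,2m\}$, let $O(a)$ be the set of those $\epsilon$ that have opposite signs at the two ends of each arc. Lusztig's description of the cell representations \cite{L1}, \cite[Ch.~22]{L3} reads as follows.

\begin{enumerate}
\item[(D1)] If $m=0$, the restriction to $J$ has two constituents. Each has $f=1$ and is the only character of its two-sided cell, and $\sigma$ exchanges the two cells.
\item[(D2)] If $m\ge1$, then $V_\epsilon$ and $V_{-\epsilon}$ have the same irreducible restriction to $J$, with $f=2^{m-1}$. These restrictions are the irreducible representations of one ring $J_\cc$. Each left cell $\Gamma\subseteq\cc$ has a crossingless matching $a$ such that $1_\Gamma V_\epsilon$ is a line for $\epsilon\in O(a)$ and is zero otherwise.
\end{enumerate}

Fix $\cc$ as in (D2) and put $\widetilde J_\cc=J_\cc\rtimes\langle\sigma\rangle$. On this ring $\tau=2^{-m}\sum_\epsilon\chi_\epsilon$, where $\chi_\epsilon$ is the character of $V_\epsilon$.

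\begin{lem}\label{central}
The ring $\widetilde J_\cc$ contains odd central elements $x_1,\dots,x_{2m}$ such that $x_i$ acts on each $V_\epsilon$ as $\epsilon_i$. Consequently $x_i^2=1$, $x_i^*=x_i$ and $\widetilde J_\cc\cong J_\cc\otimes\K$.
\end{lem}

\begin{proof}
The Jucys--Murphy elements $L_1=\sigma$ and $L_{k+1}=T_kL_kT_k$ of $\widetilde\HH_n$ are odd. Their sum is central. On the representation $(\lambda,\mu)$ it acts as
\[
\sum_{(i,j)\in\lambda}q^{2(j-i)}-\sum_{(i,j)\in\mu}q^{2(j-i)} .
\]
Summing along the rows, we find that $Z=q^{2n-2}(q^2-1)\sum_kL_k$ acts as $\sum_i\epsilon_iq^{2z_i}$. Since $\phi$ is an isomorphism over $\Q(q)$, the element $\phi(Z)$ of $\Z[q^{\pm1}]\otimes\widetilde J$ is central. Let $x_i$ be the component in $\widetilde J_\cc$ of the coefficient of $q^{2z_i}$ in $\phi(Z)$. The last isomorphism sends $z$ to $x_1$.
\end{proof}

Let $\Gamma,\Gamma'\subseteq\cc$ be left cells with matchings $a,b$. Draw $a$ above a horizontal line and $b$ below it, and let $c$ be the number of circles so formed. A sequence lies in $O(a)\cap O(b)$ exactly when it alternates along each circle, so there are $2^c$ such sequences.

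\begin{lem}\label{corner}
Let $w$ be any basis element in $1_\Gamma\widetilde J1_{\Gamma'}$. Then $1_\Gamma\widetilde J1_{\Gamma'}=\Z[x_1,\dots,x_{2m}]\,w$, and $\chi_\epsilon(ww^*)=2^{m-c}$ for all $\epsilon\in O(a)\cap O(b)$.
\end{lem}

\begin{proof}
The squared norm of $x_i1_\Gamma$ is $\tau(1_\Gamma)=1$, so $x_i1_\Gamma=\pm u_i$ for a basis element $u_i$. Multiplication by $u_i$ on $1_\Gamma\widetilde J1_{\Gamma'}$ has a nonnegative integral matrix whose square is $1$, hence a permutation matrix. So the abelian group generated by the $u_i$ permutes the basis of $1_\Gamma\widetilde J1_{\Gamma'}$.

Over $\Q$ this module is a sum of lines, one for each $\epsilon\in O(a)\cap O(b)$, and the group acts on them by distinct characters. The trivial character thus occurs only once, and the permutation action is transitive. This proves the first claim. It also shows that the module is the regular representation of an abelian group of order $2^c$. So the component of $w$ on each line has squared norm $2^{-c}$. This squared norm equals $2^{-m}\chi_\epsilon(ww^*)$.
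\end{proof}

For $\epsilon\in O(a)$, let $k_a(\epsilon)$ be the number of arcs of $a$ whose left end has sign $-1$. The next identity is the degree formula of \cite{BS}.

\begin{lem}\label{turn}
Let $\epsilon\in O(a)\cap O(b)$, and let $k$ be the number of circles whose leftmost point has sign $-1$. Then $k_a(\epsilon)+k_b(\epsilon)=m-c+2k$.
\end{lem}

\begin{proof}
Orient the circles upwards at the points of sign $-1$ and downwards at the others. An arc or a circle runs clockwise exactly when its leftmost point has sign $-1$. The tangent turns by $\pm\pi$ along an arc and by $\pm2\pi$ along a circle. Hence $2(k_a+k_b)-2m=2(2k-c)$.
\end{proof}

\begin{teo}\label{typeD}
The algebra $\widetilde\HH_n$ is parity cellular over $\Z[q^{\pm1}]$. In particular, the Hecke algebra of type $D_n$ is cellular over $\Z[q^{\pm1}]$.
\end{teo}

\begin{proof}
We use Lemma \ref{transfer}. The cells in (D1) are covered by Lemma \ref{typeA}. For $\cc$ as in (D2) it is enough, by Lemma \ref{central}, to show that $J_\cc$ is cellular. Index its characters by the $\epsilon$ with $\epsilon_1=1$, and order these lexicographically, with $1$ before $-1$. We compute the lattices (\ref{M}).

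Take $\Gamma,\Gamma'$ as above. Since $x_1$ is odd, we may choose $w$ even in Lemma \ref{corner}. Let $P$ be the set of leftmost points of the circles not containing $1$. If $i$ and $j$ lie on the same circle, then $x_iw=\pm x_jw$. Hence the elements
\[
w_I=\prod_{i\in I}(1-x_1x_i)\,w,\qquad I\subseteq P,
\]
span $1_\Gamma J1_{\Gamma'}$. Let $\epsilon^I\in O(a)\cap O(b)$ be the sequence that is $-1$ on $I$ and $1$ on $\{1\}\cup(P\setminus I)$. Then $w_I$ acts on $V_{\epsilon^{I'}}$ as $2^{|I|}w\ne0$ if $I\subseteq I'$, and it acts as zero on all other $V_\epsilon$. Two sequences of $O(a)\cap O(b)$ first differ at the leftmost point of a circle, so $I\subsetneq I'$ implies $\epsilon^I<\epsilon^{I'}$. By this triangularity, for $\epsilon=\epsilon^I$ we have
\[
1_\Gamma M_\epsilon1_{\Gamma'}=\Z\,y,\qquad y=2^{|I|}\rho_\epsilon(w).
\]
Lemmas \ref{corner} and \ref{turn} give $\operatorname{tr}(yy^*)=2^{2|I|+m-c}=2^{k_a(\epsilon)+k_b(\epsilon)}$.

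Now fix $\epsilon$. In each nonzero line $\mathbb R\otimes1_\Gamma V_\epsilon$ choose a vector $v_\Gamma$ of squared length $2^{k_a(\epsilon)}$, where $a$ is the matching of $\Gamma$. The operator $y$ is a real multiple of $v_\Gamma\otimes v_{\Gamma'}$ and has the same norm, so $y=\pm v_\Gamma\otimes v_{\Gamma'}$. Therefore $M_\epsilon=\Delta\otimes\Delta^*$ with $\Delta=\bigoplus_\Gamma\Z v_\Gamma$. Since $M_\epsilon$ is stable under $J_\cc$, so is $\Delta$. Thus $J_\cc$ is cellular. The last assertion follows from Lemma \ref{formal}(4).
\end{proof}

For wreath products of ungraded cellular algebras, compare \cite{GG}.

\begin{coro}\label{wreath}
If $A$ is parity cellular, then so is $A\wr\Si_d$, with $\Si_d$ even.
\end{coro}

\begin{proof}
Let $I_1\subset I_2\subset\cdots$ be the chain of $A$, with $B_i$-layers as quotients. Filter $A^{\otimes d}$ by the sums of the ideals $I_{i_1}\otimes\dots\otimes I_{i_d}$ with $i_1+\dots+i_d\le k$. Refine this filtration so that each step adds one $\Si_d$-orbit of sequences $(i_1,\dots,i_d)$. By Lemma \ref{skew}, $A\wr\Si_d$ is built from algebras $\bigotimes_iB_i\wr\Si_{d_i}$. Each factor is either the cellular algebra $\Bbbk\Si_{d_i}$, or $\K\wr\Si_{d_i}$, which is $\widetilde\HH_{d_i}$ at $q=1$. We conclude by Theorem \ref{typeD} and Lemma \ref{formal}.
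\end{proof}

\section{Cell structures for the Hecke algebras of exceptional type}

\subsection{Reduction to one prime}

Call a lattice in $\End(V)=V\otimes V^\vee$ \emph{decomposable} if it is $L\otimes L'$ for lattices $L\subset V$ and $L'\subset V^\vee$. This is the case exactly when its left order is maximal. Call an ordering of the characters of an order $A$ \emph{good} if all the lattices (\ref{M}) are decomposable. We write $\nu_p$ for the $p$-adic valuation.

\begin{lem}\label{local}
If one ordering is good for $\Z_p\otimes J_\cc$ for all primes $p$, then $J_\cc$ is cellular.
\end{lem}

\begin{proof}
Maximality of an order is a local property, so $M_\chi=L\otimes L'$ in $V_\chi\otimes V_\chi$. Since $M_\chi$ is $*$-stable, $L'$ is a multiple of $L$. Since it is a bimodule, $L$ is stable under $J_\cc$. So $M_\chi$ is isomorphic to the layer of $L$.
\end{proof}

Goodness over $\Z_p$ can be tested block by block. If $p\nmid f_\chi$, then $\chi$ forms a block which is a full matrix ring, and there is nothing to test. We may also replace $A$ by $eAe$ for an idempotent with $AeA=A$. Indeed, the lattices of $eAe$ are the $eM_\chi e$, and $M_\chi=A(eM_\chi e)A$ is decomposable if $eM_\chi e$ is.

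The \emph{character of an idempotent} $e$ is the character $\sum_\chi\chi(e)\chi$ of $Ae$. The following argument goes back to Geck and Rouquier \cite{GR}.

\begin{lem}\label{proj}
Finitely generated projective $\Z_p\otimes J$-modules are determined by their characters.
\end{lem}

\begin{proof}
The module $\HH/[\HH,\HH]$ is free, with one basis element for each conjugacy class of $W$ \cite[\S8.2]{GP}. As $\phi$ is an isomorphism over $R_{(p)}$, the group $J/[J,J]$ has no $p$-torsion. Let $e_i$ be inequivalent primitive idempotents of $\Z_p\otimes J$, and suppose that their characters satisfy a linear relation with coprime integer coefficients $n_i$. Then $\sum n_ie_i$ is a sum of commutators. For each $i$ there is a simple $\overline{\mathbb F}_p\otimes J$-module on which each $e_j$ has trace $\delta_{ij}$. So $p$ divides every $n_i$, a contradiction.
\end{proof}

We say that a block of $\Z_p\otimes J$ is the \emph{line} $\chi_0-\chi_1-\dots-\chi_r$ if all $\nu_p(f_{\chi_i})=1$ and the characters of its primitive idempotents are the sums $\chi_{i-1}+\chi_i$.

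\begin{lem}\label{line}
For a line, the ordering $\chi_0<\dots<\chi_r$ is good.
\end{lem}

\begin{proof}
By Lemma \ref{proj} we may assume that $1=e_1+\dots+e_r$, where $e_i$ has character $\chi_{i-1}+\chi_i$. Then $\chi_0$ and $\chi_r$ have degree one. Let $0<i<r$, $e=e_i$ and $e'=e_{i+1}$. The lattices $eAe'=\Z_pa$ and $e'Ae=\Z_pb$ are dual under $\tau$, so $\nu_p(\chi_i(ab))=1$. Hence $M_{\chi_i}$ contains the decomposable lattice $\rho_{\chi_i}(Ae'A)$, which is spanned by the images of $e'$, $a$, $b$ and $pe$. If $M_{\chi_i}$ were larger, it would contain the image of $e$. Then $eAe\subset\Z_p\times\Z_p$ would contain $(0,1)$, although $e$ is primitive.
\end{proof}

\begin{propos}\label{F4}
In type $F_4$ with two parameters, every $J_\cc$ is cellular.
\end{propos}

\begin{proof}
The cells for the lexicographic order are given in \cite{Ge1}. All two-sided cells but one have a single character, with $f=1$. The remaining cell has the characters $4_1,16_1,6_1,12_1,6_2$, with $f=2,2,3,6,3$. Its left cells afford
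\[
4_1+16_1,\qquad6_1+12_1+16_1,\qquad6_2+12_1+16_1 .
\]
Since $\tau$ is integral, an idempotent cannot have an irreducible character $\chi$ with $p\mid f_\chi$. So the blocks to be tested are the lines $4_1-16_1-12_1$ for $p=2$ and $6_1-12_1-6_2$ for $p=3$. The order in which we listed the five characters is good for both.
\end{proof}

\subsection{Types $E_6$, $E_7$ and $E_8$}

In these types there are three so-called exceptional two-sided cells. Each has two characters, with $f=2$, and all its left cells afford their sum. The only block to be tested is then a line with two vertices, so $J_\cc$ is cellular.

For the other cells we use the following theorem, conjectured in \cite[3.15]{L2} and proved in \cite{BFO}. \emph{The ring $J_\cc$ is isomorphic to the convolution ring $K_G(X\times X)$ of $G$-equivariant vector bundles, where $G=\Si_k$ with $k\in\{1,2,3,5\}$ and $X$ is a finite $G$-set. For $k\le3$ the stabilizers of the points of $X$ are Young subgroups. For $k=5$ they are exactly the nontrivial Young subgroups and the dihedral subgroups of order $8$.}

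The stabilizers of the points of $X\times X$ have rational characters. For $u\in K_G(X\times X)$ and $g\in G$, let $u(g)$ be the integral $X^g\times X^g$ matrix of traces of $g$ on the fibres of $u$. These maps identify $\Q\otimes K_G(X\times X)$ with $\prod_g\End_{C(g)}(\Q X^g)$, where $g$ runs over the conjugacy classes and $C(g)$ is the centralizer. So the irreducible representations are the nonzero spaces
\[
V_{(g,\psi)}=\operatorname{Hom}_{C(g)}(\psi,\Q X^g),\qquad\psi\in\operatorname{Irr}C(g).
\]
The irreducible bundles and their transposes are dual bases for the trace $\tau(u)=|G|^{-1}\sum_{g\in G}\operatorname{tr}u(g)$, which we use from now on. It gives $f_{(g,\psi)}=|C(g)|/\psi(1)$. We write $[\lambda]$ for the pair $(1,\psi)$, where $\psi$ is indexed by the partition $\lambda$.

\begin{lem}\label{brauer}
The primitive idempotents of $A=\Z_p\otimes K_G(X\times X)$, up to equivalence, correspond to the pairs $(h,Y)$. Here $h$ runs over the $p$-regular classes of $G$, and $Y$ over the isomorphism classes of indecomposable summands of the $C(h)$-module $\Z_pX^h$. If $Y$ is projective, with character $\sum n_\psi\psi$, then the idempotent has character $\sum n_\psi(h,\psi)$.
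\end{lem}

\begin{proof}
Let $Q\ni h$ be a group with rational characters. By Brauer's theorem, the indicator function of the elements whose $p'$-part is $Q$-conjugate to $h$ is a $\Z_p$-combination of characters of $Q$. For $Q=G$ this gives orthogonal central idempotents $\zeta_h\in A$ with sum $1$. Taking for $Q$ the stabilizers of the points of $X^h\times X^h$, we see that $u\mapsto u(h)$ maps $\zeta_hA$ onto $\End_{C(h)}(\Z_pX^h)$.

If $g$ has $p'$-part $h$, then $u(g)$ is congruent modulo $p$ to the restriction of $u(h)$ to $X^g$. An idempotent matrix divisible by $p$ is zero. So the kernel of our surjection contains no nonzero idempotent and lies in the radical. This proves the first claim. If the image of $e(h)$ is projective, then $e(h)$ is a trace from the trivial subgroup. Its entries on $X^g$ are then divisible by $p$ when $g\ne h$, and so $e(g)=0$.
\end{proof}

Write $g_j$ for an element of order $j$, with $g_2$ a transposition, and $g_2'$ for a double transposition. For $G=\Si_2$ the lemma gives the line $[1^2]-[2]-(g_2,1)$. For $G=\Si_3$ it gives $[1^3]-[3]-(g_2,1)$ at $p=2$ and $[1^3]-[21]-[3]-(g_3,1)$ at $p=3$. The ordering $[1^3]<[21]<[3]<(g_2,1)<(g_3,1)$ is good for both. So $J_\cc$ is cellular when $k\le3$.

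\begin{propos}\label{E8}
The ring $J_\cc$ is also cellular when $G=\Si_5$.
\end{propos}

\begin{proof}
Choose an orbit $X_j\subseteq X$ of each of the sizes $j=1,5,10,15,20,30,60$, and let $1_j$ be its idempotent. Here $X_{10}$ is the set of $2$-subsets of $\{1,\dots,5\}$, that is, the vertex set of the Petersen graph. The orbits $X_{15}$ and $X_{30}$ consist of its edges $\{P,Q\}$ and its directed edges $(P,Q)$, and $X_{20}$ consists of the ordered pairs $(i,j)$, $i\ne j$.

Let $\varepsilon$ be the sign character of $C(g)/\langle g\rangle$ for $g=g_2,g_3$, and $\varrho$ the character of degree two of $C(g_2)/\langle g_2\rangle=\Si_3$. Let $\varepsilon'$ and $\varepsilon''$ be the nontrivial constituents of the permutation characters of $C(g_2')$ on the fixed points of $g_2'$ in $X_{10}$ and $X_{15}$. Inspecting the fixed point sets gives the numbers $\chi(1_j)$:
{\small\[\arraycolsep=3.5pt
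\begin{array}{c|c|ccccccc}
\chi&f&1&5&10&15&20&30&60\\\hline
(g_3,\varepsilon)&6&0&1&0&0&1&0&0\\
{[21^3]}&30&0&0&0&0&0&0&1\\
(g_2,\varepsilon)&12&0&0&0&0&1&0&1\\
{[31^2]}&20&0&0&0&0&1&1&3\\
{[2^21]}&24&0&0&0&1&0&1&2\\
{[41]}&30&0&1&1&1&2&2&3\\
{[32]}&24&0&0&1&1&1&2&3\\
{[5]}&120&1&1&1&1&1&1&1\\
(g_2,\varrho)&6&0&1&1&1&2&2&2
\end{array}\qquad
\begin{array}{c|c|ccccccc}
\chi&f&1&5&10&15&20&30&60\\\hline
(g_2,1)&12&1&1&2&1&1&2&1\\
(g_3,1)&6&1&1&1&0&1&0&0\\
(g_6,1)&6&1&0&1&0&0&0&0\\
(g_5,1)&5&1&0&0&0&0&0&0\\
(g_2',\varepsilon')&8&0&0&1&0&0&1&0\\
(g_2',1)&8&1&1&1&2&0&1&0\\
(g_4,1)&4&1&1&0&1&0&0&0\\
(g_2',\varepsilon'')&8&0&0&0&1&0&0&0
\end{array}
\]}%
Order the characters as they are listed, first the left table and then the right one. We show that this ordering is good at $2$, $3$ and $5$.

\emph{Step 1: the lines.} We apply Lemma \ref{brauer}. For $(p,h)=(5,1)$, $(3,g_2)$ and $(2,g_3)$, each orbit of $C(h)$ on $X^h$ is a point or has stabilizer of order prime to $p$. So each $Y$ is trivial or projective. For $p=2,3$ write $\Z_pX_5=\Z_p\oplus Y_4$. For $(p,h)=(3,1)$ each $Y$ is trivial, $Y_4$ or projective. Indeed, $\Z_3X_{10}$ is the sum of $\Z_3$ and a projective module, and $\Z_3X_{20}=\Z_3X_{10}\oplus Y_4\oplus\Lambda^2Y_4$, where the last summand has defect zero. The characters of the idempotents of the trivial module and of $Y_4$ can be read off the columns $1$ and $5$. Those of the projective modules come from the Brauer trees of the symmetric groups. We obtain the lines
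\[
\begin{array}{ll}
p=5:&[21^3]-[31^2]-[41]-[5]-(g_5,1);\\
p=3:&[21^3]-[2^21]-[5]-(g_3,1),\qquad(g_3,\varepsilon)-[41]-[32],\\
&(g_2,\varepsilon)-(g_2,\varrho)-(g_2,1)-(g_6,1);\\
p=2:&(g_3,\varepsilon)-(g_3,1)-(g_6,1).
\end{array}
\]
The only other case in which $p$ divides $|C(h)|$ is $(p,h)=(2,1)$. The module $\Z_2X_{60}$ is the sum of $\Z_2X_{20}$ and a projective module, and $[41]$ is irreducible modulo $2$. So a summand $Y$ in the block $\{[41],[21^3]\}$ of $\Si_5$ is $Y_4$ or projective. The idempotent of $Y_4$ has character $[41]+(g_2,\varrho)$. In each column, the multiplicity of $Y_4$ is that of $[41]$ minus that of $[21^3]$, and this equals the multiplicity of $(g_2,\varrho)$. Hence $(g_2,\varrho)$ occurs in no other primitive idempotent, and we get one more line, $[21^3]-[41]-(g_2,\varrho)$. Our ordering increases along all six lines.

\emph{Step 2: the remaining block.} The ten remaining characters with even $f$ belong to a direct factor $B$ of $\Z_2\otimes J_\cc$. On these characters, $\chi(1_{60})+2\chi(1_{10})=\chi(1_{20})+2\chi(1_{30})$. Also, $\Z_2X_1$ and $\Z_2X_5$ are summands of $\Z_2X_{15}$, the indices being odd. By Lemmas \ref{proj} and \ref{brauer}, the idempotent $e=1_{15}+1_{20}+1_{30}$ satisfies $BeB=B$. Put $d_\chi=\chi(e)$.

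A virtual character of the stabilizer of a point of $X_j$ defines a bundle on the diagonal of $X_j$. Let $\theta_1,\theta_2$ be the sign characters of the two factors of the stabilizer $\Si_2\times\Si_2$ of $(P,Q)\in X_{30}$. Let $\theta$ be the character of the stabilizer of $\{P,Q\}\in X_{15}$ that is $-1$ exactly on the elements exchanging $P$ and $Q$. Let $\pi_\chi$ be the primitive central idempotent of $\chi$. Then $f_\chi\pi_\chi$ is integral, as in any symmetric order. Define $u_\chi$ by the following table.
\[
\begin{array}{c|c|cc|ccc}
\chi&u_\chi&d_\chi&\nu_2(f_\chi)&n_{15}&n_{20}&n_{30}\\\hline
(g_2,\varepsilon)&1_{20}&1&2&&0&\\
{[31^2]}&1_{30}&2&2&&1&0\\
{[2^21]}&1_{15}&2&3&0&&1\\
{[32]}&1_{10}&4&3&2&1&3\\
{[5]}&1_1&3&3&0&2&1\\
(g_2,1)&1-\theta_1&4&2&1&2&2\\
(g_2',\varepsilon')&(1-\theta_1)(1-\theta_2)&1&3&&&2\\
(g_2',1)&1-\theta&3&3&3&&3\\
(g_4,1)&4\pi_\chi1_{15}&1&2&2&&\\
(g_2',\varepsilon'')&8\pi_\chi1_{15}&1&3&3&&
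\end{array}
\]
The first table and the values of $\theta,\theta_1,\theta_2$ show that $u_\chi$ vanishes in the representations above $\chi$, and acts on $V_\chi$ as a self-adjoint operator of rank one. Let $v$ span its image, and scale the inner product so that $(v,v)=\chi(u_\chi)$. Then $u_\chi$ acts as $v\otimes v$. Hence
\begin{equation}\label{incl}
eM_\chi e\supseteq L_\chi\otimes L_\chi,\qquad L_\chi=eBv=1_{15}Bv\oplus1_{20}Bv\oplus1_{30}Bv,
\end{equation}
and the sum is orthogonal.

We claim that the Gram determinant of $1_jBv$ has valuation at most $n_j$. A blank entry means that $1_jBv=0$. Every $G$-invariant integral matrix on $X$ defines an element of $K_G(X\times X)$, so we may apply such matrices to $v$. The rows with $d_\chi=1$ are clear. In the others, ``norm'' means $(w,w)$.
\begin{itemize}
\item $[31^2]$. Define $T:\Q X_{20}\to\Q X_{30}$ by $(TF)(P,Q)=\sum_{i\in P}F(i,j)$, where $j$ is the point outside $P\cup Q$. The $[31^2]$-component of $\Q X_{20}$ consists of the antisymmetric $F$ with zero row sums. On it $(T^*TF)(i,j)=\sum_{l\ne i,j}(F(i,j)+F(l,j))=2F(i,j)$. So $T^*v$ has norm $2$.
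\item $[2^21]$. The pullback of $v$ to $X_{30}$ has norm $2$.
\item $[32]$. The adjacency matrix of the Petersen graph has eigenvalue $1$ on this component. So the functions $v(P)$ and $v(Q)$ on $X_{30}$ have Gram matrix $\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$. The function $v(P)+v(Q)$ on $X_{15}$ has norm $4$, and the pullback of $v$ to $X_{20}$ has norm $2$.
\item $[5]$. The constant function $1$ on $X_j$ has norm $j$.
\item $(g_2,1)$, with $g_2=(12)$. Here $v$ is the indicator function of the three directed edges starting at $\{1,2\}$, and the inner product is $2/3$ times the standard one. Reversing the edges gives a second vector of norm $2$, orthogonal to $v$. The image of $v$ on $X_{15}$ has norm $2$. The all-ones matrix gives the constant $3$ on the six fixed points in $X_{20}$, of norm $36$.
\item $(g_2',1)$, with $g_2'=(12)(34)$. Here $v$ is the indicator function of the two edges $\{13,24\}$ and $\{14,23\}$, and the inner product is the standard one. The all-ones matrices give the constant $2$ on the three fixed points in $X_{15}$ and on the two fixed points in $X_{30}$. The Gram matrices are $\left(\begin{smallmatrix}2&4\\4&12\end{smallmatrix}\right)$ and $(8)$.
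\end{itemize}
This proves the claim.

The form $\tau(xy)$ is unimodular on $eBe$. The lattice $\bigoplus_\chi eM_\chi e$ is obtained from $eBe$ by a unitriangular transformation, so it too has unit discriminant. If $L_\chi$ has Gram determinant $D_\chi$, then the discriminant of $\tau(xy)$ on $L_\chi\otimes L_\chi$ is $\pm D_\chi^{2d_\chi}f_\chi^{-d_\chi^2}$. So the discriminant of $\bigoplus_\chi L_\chi\otimes L_\chi$ has valuation at most
\[
2\sum_\chi d_\chi(n_{15}+n_{20}+n_{30})-\sum_\chi d_\chi^2\,\nu_2(f_\chi)=2\cdot82-164=0 .
\]
This valuation is twice that of the index in $\bigoplus_\chi eM_\chi e$. Hence equality holds in (\ref{incl}) for all $\chi$, and the ordering is good for $B$. Lemmas \ref{line} and \ref{local} finish the proof.
\end{proof}

\subsection{Dihedral groups and the general case}

Cell structures in the dihedral case go back to Fakiolas \cite{F}. We give a proof because we need two parameters and the ring $R$.

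\begin{lem}\label{dihedral}
If $W$ has type $I_2(m)$, then $\HH(W)$ is cellular over $R$.
\end{lem}

\begin{proof}
Let $S=\{s,t\}$, $a=T_s+q_s^{-1}$, $b=T_t+q_t^{-1}$ and $k=\lfloor(m-1)/2\rfloor$. Over the fraction field there are two-dimensional irreducible representations $\rho_1,\dots,\rho_k$ \cite[\S8.3]{GP}. In $\rho_j$ the elements $a,b$ have rank one, and $aba=z_ja$, $bab=z_jb$ with $z_j=q_s/q_t+q_t/q_s+2\cos(2\pi j/m)$. For odd $m$ we have $q_s=q_t$, and $z_j$ is a cyclotomic unit. Put $u_j=\prod_{i<j}(ab-z_i)\,a$ and $u_j'=\prod_{i<j}(ba-z_i)\,b$. By the terms of greatest length, the following sets together form a basis:
\[
\begin{array}{ll}
\{1\},\ \{b\},\ \{u_j,\,bu_j,\,u_jb,\,bu_jb\}_{1\le j\le k},\ \{u_{k+1}\},\ \{u_{k+1}b\}&(m\text{ even}),\\[1mm]
\{1\},\ \{u_j,\,bu_j,\,u_jb,\,z_ju_j'\}_{1\le j\le k},\ \{u_{k+1}\}&(m\text{ odd}).
\end{array}
\]
List the one-dimensional representations with $a=0$, then $\rho_1,\dots,\rho_k$, then the other one-dimensional ones. Where there is a choice, put $b=0$ first. Each set acts linearly independently in the corresponding representation and vanishes in the earlier ones. So the sets are bases of the quotients of the chain defined as in (\ref{M}), and this chain is $*$-stable. The $j$th quadruple acts in $\rho_j$ as a common nonzero multiple of $a,ba,ab,bab$. It therefore spans the layer of $\Delta=R\rho_j(a)\oplus R\rho_j(ba)$.
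\end{proof}

\begin{teo}\label{hecke}
For every Weyl group $W$, the generic Hecke algebra $\HH(W)$ is cellular over $\Z[q_s^{\pm1}\mid s\in S]$ with respect to $*$. In particular, $\Z W$ is cellular.
\end{teo}

\begin{proof}
We may assume that $W$ is irreducible. Types $A$ and $B$ are in \cite{DJM,GL}, type $D$ is Theorem \ref{typeD}, and type $G_2$ is Lemma \ref{dihedral}. In the other types we have shown that all $J_\cc$ are cellular, so Lemma \ref{transfer} applies with $\Omega=1$.
\end{proof}

\section{Cell structure for the algebra of braids and ties}

\subsection{Decomposition of $\E_W$}

Let $W$ again be any finite Coxeter group. A reflection subgroup $U$ is a Coxeter group with positive roots $\Phi_U^+=\Phi_U\cap\Phi^+$. If $U\le N\le N_W(U)$, then $N=U\rtimes\Omega$, where $\Omega$ is the stabilizer of $\Phi_U^+$ in $N$. We put
\[
\HH(U,N)=\HH(U)\rtimes\Omega,
\]
taken over $R$ with the parameters inherited from $W$.

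Let $X$ be a finite $W$-set with stabilizers $N_x$, and let $U_x\le N_x$ be reflection subgroups with $U_{wx}=wU_xw^{-1}$. Let $\mathcal A$ be an $R$-algebra generated by orthogonal idempotents $1_x$ with sum $1$, and by elements $g_s$ that satisfy the braid relations and
\begin{equation}\label{rel}
g_s1_x=1_{sx}g_s,\qquad g_s^21_x=\begin{cases}1_x+(q_s-q_s^{-1})g_s1_x&\text{if }s\in U_x,\\1_x&\text{otherwise.}\end{cases}
\end{equation}
Assume that $\{g_w1_x\}$ is a basis, and let $*$ fix the generators. The algebra $\E_W$ has this form. Here $X$ is the set of reflection subgroups, $U_x=x$, and the $1_U$ are defined by M\"obius inversion from $e_{U'}=\sum_{U\supseteq U'}1_U$.

The following decomposition is known, see \cite{L4,M2,GHM}. We include the proof in order to keep track of the ring and of $*$.

\begin{propos}\label{dec}
There is an isomorphism $\mathcal A\cong\bigoplus_x\Mat_{[W:N_x]}\bigl(\HH(U_x,N_x)\bigr)$, where $x$ runs over representatives of the orbits. It takes $*$ to transposition combined with $*$ on the entries.
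\end{propos}

\begin{proof}
Call $w$ \emph{$x$-reduced} if $w\Phi_{U_x}^+\subseteq\Phi^+$. Then $w^{-1}$ is $wx$-reduced. For such $w$ and all $y\in W$ we have
\begin{equation}\label{red}
g_yg_w1_x=g_{yw}1_x,\qquad1_{wx}g_wg_y=1_{wx}g_{wy}.
\end{equation}
For $w=s\notin U_x$ the first equation follows from $g_s^21_x=1_x$. If $w=w's$ with $w'$ shorter, then $s\notin U_x$ and $w'$ is $sx$-reduced, so it follows in general by induction. The second equation is obtained by applying $*$.

Every point of the orbit of $x$ is $wx$ for an $x$-reduced $w$. By (\ref{red}), the elements $g_w1_x$ and their images under $*$ provide matrix units. It remains to identify $1_x\mathcal A1_x$, which has the basis $\{g_y1_x\mid y\in N_x\}$.

Let $t$ be a simple reflection of $U_x$, with root $\alpha$. Some chamber of $W$ inside the fundamental chamber of $U_x$ has a wall on $\alpha^\perp$. So there is an $x$-reduced $w$ with $s=wtw^{-1}\in S$, and (\ref{red}) gives $g_t1_x=g_{w^{-1}}g_sg_w1_x$. For $y\in N_x$ we obtain
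\[
g_tg_y1_x=g_{w^{-1}}g_sg_{wy}1_x=\begin{cases}g_{ty}1_x&\text{if }y^{-1}\alpha>0,\\g_{ty}1_x+(q_t-q_t^{-1})g_y1_x&\text{if }y^{-1}\alpha<0.\end{cases}
\]
Also $g_\omega g_y1_x=g_{\omega y}1_x$ for $\omega\in\Omega$. Hence $T_u\omega\mapsto g_{u\omega}1_x$ is an isomorphism from $\HH(U_x,N_x)$ to $1_x\mathcal A1_x$, and it commutes with $*$.
\end{proof}

Take a root datum with character lattice $P$ and Weyl group $W$, and an integer $r\ge1$. Let $X=P/rP$, and let $U_x$ be generated by the $s_\alpha$ with $\langle x,\alpha^\vee\rangle\equiv0\pmod r$. The algebra defined by the braid relations and (\ref{rel}) has the basis $\{g_w1_x\}$. It is the Yokonuma--Hecke algebra in Lusztig's idempotent form \cite[31.2]{L4}. For $GL_n$ it gives, after extension of scalars, the algebra $\mathcal Y_{r,n}$ of \cite{ERH}.

\begin{coro}\label{yok}
If the centre is connected, in the sense that $P/\Z\Phi$ is torsion free, then the Yokonuma--Hecke algebra is cellular over $\Z[q^{\pm1}]$ for every $r$.
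\end{coro}

\begin{proof}
Lift $x$ to $P$. If $w\in N_x$, then $w(x/r)-x/r\in P\cap\Q\Phi=\Z\Phi$. So $N_x$ is the image of the stabilizer of $x/r$ in the affine Weyl group $\Z\Phi\rtimes W$. That stabilizer is generated by reflections, whence $N_x=U_x$. Now apply Proposition \ref{dec} and Theorem \ref{hecke}.
\end{proof}

\subsection{Cellularity of $\E_W$}

From now on $N=N_W(U)$. We use two reductions.
\begin{enumerate}
\item[(R1)] If $N$ lies in a reflection subgroup $W'$, then $\HH(U,N)$ is obtained from the corresponding algebra for $W'$ by extension of scalars.
\item[(R2)] If $U$ is normal in $W$, then $\HH(U,W)$ is $\HH(W)$ with $q_t=1$ for $t\notin U$. This is Proposition \ref{dec} with $X$ a point.
\end{enumerate}

\begin{propos}\label{classical}
If $W$ has type $A$, $B$ or $D$, then all $\HH(U,N)$ are cellular.
\end{propos}

\begin{proof}
Type $A$ is \cite{ERH}. Let $W=W(B_n)$. Up to conjugacy, $U$ is a product of groups $\Si_k$ $(k\ge1)$, $W(D_k)$ $(k\ge2)$ and $W(B_k)$ $(k\ge1)$, acting on the blocks of a partition of the coordinates. Their normalizers in $W(B_k)$ are $\Si_k\times\{\pm1\}$, $W(B_k)$ and $W(B_k)$. The group $N$ is generated by these and by the permutations of equal factors. Hence $\HH(U,N)$ is a tensor product of algebras $A\wr\Si_d$, where $A$ is one of
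\[
\HH(\Si_k)\rtimes\langle-w_0\rangle,\qquad\widetilde\HH_k,\qquad\HH(W(B_k)).
\]
Here $w_0$ is the longest element of $\Si_k$. Give $-w_0$ the degree $k$ modulo $2$, and give the third algebra the trivial grading. By Lemma \ref{typeA}, the first algebra is built from $R\langle-w_0\rangle$, which is $\K$ or $R\Si_2$. So all three are parity cellular. By Corollary \ref{wreath} and Lemma \ref{formal}, the algebra $\HH(U,N)$ is parity cellular, and hence cellular.

If $U\le W(D_n)$, no factor $W(B_k)$ occurs, and our grading is the parity of the number of sign changes. Thus $\HH(U,N\cap W(D_n))$ is the even part of $\HH(U,N)$. It is cellular by Lemma \ref{formal}(4), which settles type $D$.
\end{proof}

\begin{propos}\label{exceptional}
If $W$ has type $I_2(m)$, $F_4$ or $E_6$, then all $\HH(U,N)$ are cellular.
\end{propos}

\begin{proof}
In a dihedral group $N$ is a reflection subgroup, so (R1), (R2) and Lemma \ref{dihedral} apply.

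\emph{Type $F_4$.} The long roots form three frames, each made of four orthogonal pairs $\pm\alpha$, and so do the short roots. The stabilizer of a frame is a reflection subgroup of type $B_4$. By (R1) we may assume that $N$ stabilizes no frame. The long roots of $U$ form a subsystem of $D_4$. It is not a nonempty system $jA_1$, which lies in a single frame. It is not $A_3$, which is orthogonal to a single pair of short roots. So it is empty, $A_2$ or $D_4$, and the same holds for the short roots.

If $U=1$, or if one of the two subsystems is $D_4$, then $U$ is normal, and we use (R2) and Theorem \ref{hecke}. Otherwise $U$ has type $A_2$, $\widetilde A_2$ or $A_2+\widetilde A_2$, and $N=W(A_2+\widetilde A_2)\times\{\pm1\}$. Then $\Omega$ is $\Si_3\times\Si_2$ or $\Si_2$ and fixes all characters of $U$, so Lemma \ref{typeA} applies.

\emph{Type $E_6$.} There are $21$ classes of root subsystems $\Psi$ \cite{C}. Let $\Psi^\perp$ be the set of roots orthogonal to $\Psi$.
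\begin{itemize}
\item For $\emptyset$ and $E_6$ use (R2). For $D_5$ we have $N=U$.
\item For $A_1$, $3A_1$, $A_2+A_1$, $2A_2+A_1$, $A_3+A_1$, $A_4$, $A_4+A_1$, $A_5$ and $A_5+A_1$, either $\Psi$ or $\Psi^\perp$ has exactly one component $A_1$. So $N$ lies in the centralizer $W(A_5+A_1)$ of a reflection, and (R1) applies.
\item For $2A_1$, $A_2+2A_1$, $A_3$ and $A_3+2A_1$, either $\Psi$ or $\Psi^\perp$ has exactly two components $A_1$. The normalizer of $2A_1$ has order $51840/270=192$, and so equals the normalizer of $D_2$ in $W(D_5)$. Again (R1) applies.
\item For $4A_1$ and $D_4$, the roots in the span of $\Psi$ form a system $D_4$. Its normalizer has order $1152$ and acts faithfully on this span as $W(F_4)$. So $\HH(U,N)$ is a specialization of an algebra from type $F_4$.
\item For $\Psi=jA_2$ with $j=1,2,3$, we have $\Psi\cup\Psi^\perp=3A_2$. The normalizer of $3A_2$ is $\Si_3\wr\Si_3$, with base group $W(3A_2)$. So $\Omega$ is $\Si_3\wr\Si_2$, $\Si_3\times\Si_2$ or $\Si_3$, respectively. The stabilizer of a character of $U$ is $\Si_3\wr\Si_2$ or a product of symmetric groups. We conclude by Lemma \ref{typeA} and Corollary \ref{wreath}.\qedhere
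\end{itemize}
\end{proof}

We can now prove the main theorem.

\begin{teo}\label{main}
Let $W$ be a finite Coxeter group.
\begin{enumerate}
\item[(1)] If $W$ has no component of type $E_7$, $E_8$, $H_3$ or $H_4$, then $\E_W$ is cellular over $R$ with respect to $*$. Hence so is each of its specializations.
\item[(2)] Otherwise $\E_W$ is not cellular over $R$ with respect to any anti-involution. Moreover, no specialization of $\E_W$ to a field of characteristic zero is cellular with respect to $*$.
\end{enumerate}
\end{teo}

\begin{proof}
(1) The algebra $\E_W$ is the tensor product of the algebras of the components of $W$, and a matrix algebra over a cellular algebra is cellular. So the claim follows from Propositions \ref{dec}, \ref{classical} and \ref{exceptional}.

(2) In a component of one of the four types, let $U$ be generated by the reflections in a maximal set of orthogonal roots. Such subgroups were used by Marin \cite{M1} to show that the algebra need not be split. Within that component, the group $\Omega=N/U$ is as follows.
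\[
\begin{array}{c|cccc}
\text{type}&E_7&E_8&H_3&H_4\\\hline
U&7A_1&8A_1&3A_1&4A_1\\
\text{number of conjugates}&135&2025&5&75\\
\Omega&GL_3(\mathbb F_2)&\mathbb F_2^3\rtimes GL_3(\mathbb F_2)&\mathrm{Alt}_3&\mathrm{Alt}_4
\end{array}
\]
Each of these groups has an irreducible character that is not real. By Proposition \ref{dec} and the homomorphism $T_t\mapsto q_t$ of $\HH(U)$, the algebra $\E_W$ maps onto a matrix algebra over $R\Omega$, compatibly with $*$.

A simple module of a cellular algebra over a field is absolutely simple, and is isomorphic to its dual twisted by the anti-involution \cite[\S3]{GL}. The first property fails over $\mathbb R$ at $q_t=1$. The second fails for $*$ over every algebraically closed field of characteristic zero, for all values of the parameters.
\end{proof}

\begin{coro}
Let $W$ be a Weyl group with no component $E_7$ or $E_8$. Then every specialization of $\E_W$ to a field is split, and $\Z N_W(U)$ is cellular for every reflection subgroup $U$. The cell modules of $\E_W$ are indexed by the conjugacy classes of pairs $(U,\psi)$ with $\psi\in\operatorname{Irr}N_W(U)$, and have rank $[W:N_W(U)]\,\psi(1)$.
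\end{coro}

\begin{proof}
Cellular algebras over fields are split, and $\HH(U,N)$ becomes $\Z N$ at $q_t=1$. Over $\Q$ this specialization of $\E_W$ is semisimple by Proposition \ref{dec}, so the cell modules become its simple modules.
\end{proof}

\end{document}
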